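\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde{u}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of Nagumo waves]
{A short proof of the stability of travelling waves in Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stannat's quantitative $L^2$-stability theorem for the
Nagumo front. The functional inequality behind it is obtained, with better constants,
from a Legendre expansion and the Cauchy--Schwarz inequality. The accompanying
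infinite-time estimate for multiplicative noise is false as stated. We give a
counterexample and prove that the same bound holds on exponentially long time intervals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The aim of this note is to simplify the stability analysis of the Nagumo front given by
Stannat in \cite{St}. The main result there, \cite[Theorem 2.6]{St}, says that small
$L^2$-perturbations of the front decay exponentially once the phase is adapted by an
ordinary differential equation. Both the rate and the admissible size of the perturbation
are explicit. The difficulty lies in a coercivity estimate for the linearization,
\cite[Theorem 2.3]{St}. Its proof uses a ground state transformation, three weighted
inequalities of Poincar\'e and Hardy type, a splitting into even and odd parts, and a
comparison of norms. The extension to general bistable reaction terms in \cite{St2}, which
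has different constants, and the weighted version in \cite{KS} also rest on functional
inequalities for the ground state measure.

\smallskip
\noindent
We replace this analysis by a direct computation. When the profile is taken as the
independent variable, the quadratic form of the linearization becomes the Legendre form on
$(0,1)$, minus $6$ times the squared $L^2$-norm, plus a positive potential. The Legendre
eigenvalues are $0,2,6,\dots$, so only two modes contribute negatively. The phase adaption
cancels the first, and the Cauchy--Schwarz inequality shows that the potential dominates the
second. This works for all values of the parameters, but is specific to the cubic
nonlinearity.

\smallskip
\noindent
The use of the profile as a coordinate, together with Legendre polynomials, comes from the
work of Kang and Vasseur on viscous shocks (see \cite[Lemma 2.9]{KV}). The closest
application known to us is that of Kwon and Shim \cite{KwS} to stationary Cahn--Hilliard
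fronts, where the shift also acts on the constant mode. Lemma \ref{Legendre} below is
classical, and appears in a similar form in \cite[Lemma 3.1]{KMM}. Our contribution is the
observation that for the moving Nagumo front the remaining mode is controlled by
\eqref{CS}. The phase adaption and the energy argument that leads from coercivity to
stability are those of \cite{St}. We prove every estimate that we use, and quote only
well-posedness and It\^o's formula for variational solutions.

\smallskip
\noindent
The stochastic counterpart, \cite[Theorem 3.1]{St}, bounds the probability that the solution
\emph{ever} leaves a neighbourhood of the front. We do not prove that statement, because it
is false. We prove instead, under the same hypotheses and with the same right hand side, the
bound for exits before a time that is exponentially large in the inverse noise variance. This
order cannot be improved. Stability on exponentially long time scales was obtained earlier,
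for other noise terms and phases, by Hamster and Hupkes \cite{HH} and MacLaurin \cite{M}.
Our argument uses the exponential Lyapunov functions that are standard in exit problems.

\smallskip
\noindent
Section \ref{det} states the coercivity estimate (Theorem \ref{coercive}) and deduces the
main result (Theorem \ref{main}). Section \ref{stoch} contains the corrected stochastic
theorem and the counterexample. The proof of Theorem \ref{coercive} is in Section
\ref{proof}, and does not depend on Section \ref{stoch}.

\section{The deterministic case}
\label{det}

\noindent
Fix $\nu,b>0$ and $a\in(0,1)$. The Nagumo equation on the real line is
\begin{equation}
\label{Nagumo}
\partial_t v=\nu\partial_{xx}^2v+bf(v)\,,\qquad f(v)=v(1-v)(v-a)\,.
\end{equation}
Put $k=\sqrt{b/(2\nu)}$, $c=\nu k(1-2a)$ and $\phi(x)=(1+e^{-kx})^{-1}$. Then
\begin{equation}
\label{profile}
w:=\phi'=k\phi(1-\phi)\,,\qquad \nu\phi''+bf(\phi)=cw\,.
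\end{equation}
We write $\phi_z=\phi(\cdot+z)$, and likewise for translates of other functions. Thus
$\phi_{ct}$ is the travelling wave.

\medskip
\noindent
Let $H=L^2(\R)$ and $V=H^{1,2}(\R)$, with $\|u\|_V^2=\|u\|_H^2+\|\partial_xu\|_H^2$, and
recall that $\|u\|_\infty\le\|u\|_V$. The bracket $\langle\cdot,\cdot\rangle$ denotes both
the scalar product of $H$ and the duality between $V'$ and $V$. As in \cite{St}, a solution
of \eqref{Nagumo} is a function $v(t)=\phi_{ct}+u(t)$, where $u$ is the variational solution
of
\begin{equation}
\label{eqU}
\partial_tu=\nu\partial_{xx}^2u+b\left(f(\phi_{ct}+u)-f(\phi_{ct})\right),
\qquad u(0)=u_0\in H\,.
\end{equation}
Since $f'\le\frac13(1-a+a^2)\le\frac13$, the right hand side is monotone and coercive up to
a multiple of the identity. Its $V'$-norm is at most a constant times
$\|u\|_V(1+\|u\|_H^2)$. By \cite[Theorem 1.1]{LR} there is a unique solution
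$u\in C(\R_+;H)\cap L^2_{loc}(\R_+;V)$.

\medskip
\noindent
The quadratic form of the linearization is
$$
\cE(u)=\nu\|\partial_xu\|_H^2-b\int_\R f'(\phi)u^2\,dx\,,
$$
and the constants of \cite{St} are
$$
\kappa_\ast=\frac25\,\frac{\nu b}{\nu+b}\,\alpha\,,\qquad C_\ast=6(\nu+b)\,,
\qquad\text{where }\alpha=a\wedge(1-a)\,.
$$

\begin{theorem}
\label{coercive}
Every $u\in V$ satisfies
$$
\cE(u)+3\sqrt{2\nu b}\,\langle u,w\rangle^2\ge\tfrac32\kappa_\ast\|u\|_V^2\,.
$$
In particular, $\cE(u)+C_\ast\langle u,w\rangle^2\ge\kappa_\ast\|u\|_V^2$.
\end{theorem}

\noindent
We prove this in Section \ref{proof}.

\medskip
\noindent
Fix $m\ge C_\ast$. Following \cite{St}, define the phase $C$, the position $z$ and the error
$\tu$ by
\begin{equation}
\label{phase}
z(t)=ct+C(t)\,,\quad \tu=v-\phi_z\,,\quad \dot C=m\langle\tu,w_z\rangle\,,\quad C(0)=0\,.
\end{equation}
The function
$$
\langle v(t)-\phi_z,w_z\rangle=\langle u(t),w_z\rangle+\langle\phi_{ct-z}-\phi,w\rangle
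$$
is continuous in $(t,z)$, and Lipschitz in $z$ with constant
$\|u(t)\|_H\|w'\|_H+\|w\|_H^2$. Hence \eqref{phase} has a unique global $C^1$-solution. The
difference $\tu-u=\phi_{ct}-\phi_z$ is a $C^1$-path in $V$. By \eqref{profile} and
\eqref{eqU} we have $\partial_t\tu=D$ and $\tu(0)=u_0$, where
\begin{equation}
\label{drift}
D=\nu\partial_{xx}^2\tu+b\left(f(\phi_z+\tu)-f(\phi_z)\right)-m\langle\tu,w_z\rangle w_z\,.
\end{equation}

\begin{lemma}
\label{dissipation}
For all $z\in\R$ and $\tu\in V$, the expression \eqref{drift} satisfies
$$
\langle D,\tu\rangle\le-\left(\kappa_\ast-b(4+a)\|\tu\|_H\right)\|\tu\|_V^2\,.
$$
\end{lemma}

\begin{proof}
By translation we may take $z=0$. We have
$$
f(\phi+\tu)-f(\phi)=f'(\phi)\tu+(1+a-3\phi)\tu^2-\tu^3
$$
and $|1+a-3\phi|\le4+a$. Therefore
$$
\langle D,\tu\rangle\le-\cE(\tu)-m\langle\tu,w\rangle^2+b(4+a)\int_\R|\tu|^3\,dx\,.
$$
Now use Theorem \ref{coercive} and
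$\int|\tu|^3\le\|\tu\|_\infty\|\tu\|_H^2\le\|\tu\|_H\|\tu\|_V^2$.
\end{proof}

\subsection{Main result in the deterministic case}

The following is \cite[Theorem 2.6]{St}.

\begin{theorem}
\label{main}
Let $m\ge C_\ast$ and $\delta<1$, and suppose that
$\|u_0\|_H<\delta\frac{\kappa_\ast}{b(4+a)}$. Then
$$
\|v(t)-\phi(\cdot+ct+C(t))\|_H\le e^{-(1-\delta)\kappa_\ast t}\|u_0\|_H
\qquad\text{for all }t\ge0\,.
$$
\end{theorem}

\begin{proof}
Until the continuous function $\|\tu\|_H$ first reaches the level
$\delta\frac{\kappa_\ast}{b(4+a)}$, Lemma \ref{dissipation} gives
$$
\frac d{dt}\|\tu\|_H^2=2\langle D,\tu\rangle\le-2(1-\delta)\kappa_\ast\|\tu\|_H^2
$$
almost everywhere. So $\|\tu\|_H$ does not increase, the level is never reached, and the
inequality can be integrated over any interval $[0,t]$.
\end{proof}

\noindent
Since $|\dot C|\le m\|w\|_H\|\tu\|_H$, the phase has a limit $C_\infty$, and
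$v(t)-\phi_{ct+C_\infty}\to0$ in $H$.

\section{Stochastic stability}
\label{stoch}

\noindent
We now add multiplicative noise:
$$
dv=\left[\nu\partial_{xx}^2v+bf(v)\right]dt+\Sigma\,dW\,,\qquad
\Sigma h=\sigma(v)\sqrt Q\,h\,.
$$
Here $W$ is a cylindrical Wiener process on $H$ with respect to a normal filtration. The
function $\sigma$ has Lipschitz constant $L$ and vanishes at $0$ and $1$. The covariance $Q$
is of trace class, and $\sqrt Q$ has kernel $k_{\sqrt Q}$. Put
$$
q(x)=\int_\R k_{\sqrt Q}(x,y)^2\,dy\,,\qquad \eps^2=L^2\sup_xq(x)\,,
$$
$$
\psi=\phi\wedge(1-\phi)\,,\qquad N=\|\psi\|_H^2\,.
$$
As in \cite{St}, we assume that $u_0\in H$ is deterministic and that
$\eps^2\le\kappa_\ast/4$. The case $\eps=0$ is that of Section \ref{det}, so let $\eps>0$.
The noise coefficient is Lipschitz from $H$ to the Hilbert--Schmidt operators $L_2(H)$, and
\cite[Theorem 1.1]{LR} again gives a unique variational solution $u=v-\phi_{ct}$. Solving
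\eqref{phase} pathwise, we obtain adapted processes $z$ and $\tu$ with
$d\tu=D\,dt+\Sigma\,dW$.

\medskip
\noindent
We use It\^o's formula in the following form (\cite[Theorem 4.2.5]{PR}, with localization).
If $dX=F\,dt+S\,dW$, where $X,F,S$ are progressively measurable and almost surely locally
square integrable in $V$, $V'$, $L_2(H)$ respectively, then
\begin{equation}
\label{Ito}
d\|X\|_H^2=\left(2\langle F,X\rangle+\|S\|_{L_2(H)}^2\right)dt+2\langle X,S\,dW\rangle\,.
\end{equation}

\medskip
\noindent
Consider the exit time
$$
T=\inf\{t\ge0:\|\tu(t)\|_H>c_\ast\}\,,\qquad c_\ast=\frac{\kappa_\ast}{2b(4+a)}\,.
$$
Theorem 3.1 of \cite{St} asserts that
\begin{equation}
\label{claim}
P(T<\infty)\le\frac1{c_\ast^2}\left(\|u_0\|_H^2+\frac{4\eps^2N}{\kappa_\ast}\right).
\end{equation}
This is disproved in Proposition \ref{counter}. The following statements are true.

\begin{theorem}
\label{exit}
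Let $\Lambda=\dfrac{\kappa_\ast c_\ast^2}{16\eps^2(c_\ast^2+N)}$.
\begin{itemize}
\item[(i)] For every $t\ge0$,
$$
P(T\le t)\le\frac1{c_\ast^2}\left(\|u_0\|_H^2+2\eps^2Nt\,\frac{\Lambda}{e^\Lambda-1}\right).
$$
In particular, the right hand side of \eqref{claim} bounds $P(T\le t)$ for all
$t\le\frac2{\kappa_\ast}\frac{e^\Lambda-1}{\Lambda}$.
\item[(ii)] If in addition $c\ne0$ and $4\eps^2Nm^2\|w\|_H^2\le\kappa_\ast c^2$, then
$$
P(T<\infty)\le\frac1{c_\ast^2}\left(\|u_0\|_H^2+\frac{4L^2N\tr Q}{|c|}\right).
$$
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\|u_0\|_H\le c_\ast$. Let $Z=\|\tu\|_H^2$, so that $Z\le c_\ast^2$ up to time
$T$ and $Z(T)=c_\ast^2$ on $\{T<\infty\}$. From $|\sigma(v)|\le L(|\tu|+\psi_z)$ we get
$$
\|\Sigma\|_{L_2(H)}^2=\int_\R\sigma(v)^2q\,dx\le2\eps^2Z+2\rho(z)\,,
$$
where $\rho(z)=L^2\int\psi_z^2\,q\,dx\le\eps^2N$. By \eqref{Ito} and Lemma
\ref{dissipation}, up to time $T$ the drift of $Z$ satisfies
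\begin{equation}
\label{driftZ}
2\langle D,\tu\rangle+\|\Sigma\|_{L_2(H)}^2\le-\frac{\kappa_\ast}2\|\tu\|_V^2+2\rho(z)\,.
\end{equation}
Its quadratic variation grows at rate at most
$4Z\|\Sigma\|_{L_2(H)}^2\le8\eps^2(c_\ast^2+N)Z$. In particular, the stopped stochastic
integrals below are martingales.

\smallskip
\noindent
(i) Let $\lambda=\Lambda/c_\ast^2$, so that
$\frac{\kappa_\ast}4=4\lambda\eps^2(c_\ast^2+N)\ge2\lambda\eps^2N$. Up to time $T$, the
drift of $e^{\lambda Z}$ is at most
$$
\lambda e^{\lambda Z}\left(2\eps^2N-\frac{\kappa_\ast}4Z\right)
\le2\lambda\eps^2Ne^{\lambda Z}(1-\lambda Z)\le2\lambda\eps^2N\,.
$$
Consequently
$$
(e^\Lambda-1)P(T\le t)\le E\left(e^{\lambda Z(t\wedge T)}-1\right)
\le e^{\lambda Z(0)}-1+2\lambda\eps^2Nt\,.
$$
By convexity $e^{\lambda Z(0)}-1\le(e^\Lambda-1)Z(0)/c_\ast^2$, and (i) follows.

\smallskip
\noindent
(ii) The function $\rho$ is continuous, with integral $L^2N\tr Q$. Let $\Phi$ be the
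primitive of $-4\rho/c$ with infimum $0$. Then $0\le\Phi\le4L^2N\tr Q/|c|$. Since
$\dot C^2\le m^2\|w\|_H^2Z$, up to time $T$ the drift of $Z+\Phi(z)$ is at most
$$
-\frac{\kappa_\ast}2Z+2\rho(z)-4\rho(z)\Big(1+\frac{\dot C}c\Big)
\le-\frac{\kappa_\ast}2Z+2\rho(z)\frac{\dot C^2}{c^2}\le0\,.
$$
Hence $c_\ast^2P(T\le t)\le Z(0)+\Phi(0)$ for all $t$.
\end{proof}

\noindent
In (ii) the front escapes from the region where the noise acts. The hypotheses of
\eqref{claim} allow that region to be arbitrarily large, which leads to a counterexample.

\begin{proposition}
\label{counter}
Fix any $\nu,b,a$ and $m\ge C_\ast$. Let $u_0=0$ and $\sigma(y)=(y\wedge(1-y))^+$, so that
$L=1$. There is a constant $K=K(\nu,b,a,m)$ with the following property. For every $t>0$ and
$0<\eps^2\le\kappa_\ast/4$ there is a covariance $Q$ of rank one with $\sup q=\eps^2$ and
$$
P(T>t)\le t^{-1}e^{K/\eps^2}\,.
$$
\end{proposition}

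\noindent
Thus for each $\eps$ the probability $P(T<\infty)$ can be arbitrarily close to $1$, whereas
the right hand side of \eqref{claim} tends to $0$ with $\eps$. The proposition also shows
that the time scale in Theorem \ref{exit}(i) is optimal up to the constant in the exponent.

\begin{proof}
Let $I=[-R,R]$ and $k_{\sqrt Q}(x,y)=\eps(2R)^{-1/2}1_I(x)1_I(y)$. Then $q=\eps^21_I$ and
$\Sigma\,dW=\eps h\,d\beta$, where $h=\sigma(v)1_I$ and $\beta$ is a real Brownian motion.
All estimates below refer to times before $t\wedge T$. At such times
$$
\|h\|_H\le h_\ast:=\sqrt{2(c_\ast^2+N)}\,,\qquad
|\dot z|\le c_1:=|c|+mc_\ast\|w\|_H\,.
$$

\smallskip
\noindent
We first show that the noise acts on the front. Choose $R>c_1t$ so large that
$\int_{|x|>R-c_1t}w\,dx\le\frac15$. Since $\|w\|_H^2=k/6$ and
$c_\ast\le\frac1{40}\frac\nu{\nu+b}=\frac1{40(1+2k^2)}$, we have
$c_\ast\|w\|_H\le\frac1{40}$. Using $0\le\sigma\le\frac12$ and
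$\int\sigma(\phi)w\,dx=\int_0^1\sigma(y)\,dy=\frac14$, we obtain
\begin{equation}
\label{nondeg}
\langle h,w_z\rangle\ge\frac14-c_\ast\|w\|_H-\frac12\int_{|x|>R}w_z\,dx\ge\frac18\,.
\end{equation}

\smallskip
\noindent
Let $\mu=8(1+c_\ast h_\ast)$ and $Y=\|\tu-\mu w_z\|_H^2$. Then
$0\le Y\le Y_\ast:=(c_\ast+\mu\|w\|_H)^2$. By \eqref{Ito}, the diffusion coefficient of $Y$
is $2\eps\langle h,\tu-\mu w_z\rangle$, which by \eqref{nondeg} has modulus at least
$2\eps$. The drift of $Y$ is
$$
2\langle D,\tu\rangle+\eps^2\|h\|_H^2-2\mu\langle D,w_z\rangle
-2\mu\dot z\langle w'_z,\tu\rangle\,.
$$
The first two terms are estimated by \eqref{driftZ}. The last two are at most a constant
times $1+\|\tu\|_V$, by \eqref{drift}, $\|\tu\|_H\le c_\ast$ and
$\int|\tu|^3\le c_\ast^2\|\tu\|_V$. The term $-\frac{\kappa_\ast}2\|\tu\|_V^2$ in
\eqref{driftZ} absorbs this linear growth. So the drift is bounded above by a constant
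$B\ge\sqrt{\kappa_\ast}$ that depends only on $\nu,b,a,m$.

\smallskip
\noindent
With $\theta=B/\eps^2$, the drift of $e^{-\theta Y}$ is therefore at least
$$
(2\theta^2\eps^2-\theta B)e^{-\theta Y}=\frac{B^2}{\eps^2}e^{-\theta Y}
\ge e^{-\theta Y_\ast}\,.
$$
Since $0<e^{-\theta Y}\le1$, taking expectations gives
$tP(T>t)\le E(t\wedge T)\le e^{\theta Y_\ast}$. This is the assertion with $K=BY_\ast$.
\end{proof}

\begin{remark}
The argument for \eqref{claim} in \cite{St} applies It\^o's formula to
$e^{\kappa_\ast t/2}Z(t)$. For $\tau=t\wedge T$ this bounds the expectation of
$e^{\kappa_\ast\tau/2}\left(Z(\tau)-4\eps^2N/\kappa_\ast\right)$. The exponential factor is
random and cannot be divided out, so the bound on $EZ(\tau)$ used there does not follow.
\end{remark}

\section{Proof of Theorem \ref{coercive}}
\label{proof}

\noindent
In this section $p(y)=y(1-y)$, and all integrals are taken over $(0,1)$ with respect to $dy$.

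\begin{lemma}
\label{Legendre}
For $g\in C^1([0,1])$,
$$
\int p\,(g')^2-6\int g^2\ge-6\Big(\int g\Big)^2-12\Big(\int(2y-1)g\Big)^2\,.
$$
\end{lemma}

\begin{proof}
By the Weierstrass theorem it suffices to consider polynomials. On these, the operator
$\cL g=-(pg')'$ is symmetric in $L^2(0,1)$, and $\cL y^n=n(n+1)y^n-n^2y^{n-1}$. It is
therefore diagonal, with eigenvalues $n(n+1)$, in the basis of orthonormal polynomials
$P_0=1$, $P_1=\sqrt3(2y-1)$, $P_2,\dots$ For $g=\sum g_nP_n$, the left hand side equals
$\sum(n(n+1)-6)g_n^2\ge-6g_0^2-4g_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coercive}]
By density we may assume $u\in C_c^1(\R)$. Write $u=g\circ\phi$ with $g\in C_c^1((0,1))$,
and substitute $y=\phi(x)$, $dy=kp\,dx$. This gives
$$
\|\partial_xu\|_H^2=k\int p\,(g')^2\,,\qquad \|u\|_H^2=\frac1k\int\frac{g^2}p\,,\qquad
\langle u,w\rangle=\int g\,.
$$
Moreover $f'=3p-r$, where
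$$
r(y)=a(1-y)+(1-a)y=\alpha+(1-2\alpha)\ell(y)\,,
$$
with $\ell(y)=y$ if $a\le\frac12$ and $\ell(y)=1-y$ otherwise. Put
$$
A=\cE(u)+6\nu k\langle u,w\rangle^2\,,\qquad J=\int(2y-1)g\,,
$$
and note that $6\nu k=3\sqrt{2\nu b}\le C_\ast$. From $b=2\nu k^2$ and Lemma \ref{Legendre},
\begin{equation}
\label{lower}
\begin{aligned}
A&=\nu k\left(\int p\,(g')^2-6\int g^2+6\Big(\int g\Big)^2+2\int\frac{rg^2}p\right)\\
&\ge2\nu k\left(\int\frac{rg^2}p-6J^2\right).
\end{aligned}
\end{equation}
Since $\int(2y-1)^2p/\ell=\frac16$ and $\int(2y-1)^2p=\frac1{30}$, the Cauchy--Schwarz
inequality yields
\begin{equation}
\label{CS}
6J^2\le\int\frac{\ell g^2}p\qquad\text{and}\qquad 6J^2\le\frac15\int\frac{g^2}p\,.
\end{equation}
Average these two inequalities with weights $1-2\alpha$ and $2\alpha$, and insert the result
into \eqref{lower}:
$$
A\ge2\nu k\Big(\alpha-\frac{2\alpha}5\Big)\int\frac{g^2}p=\frac{3\alpha}5\,b\|u\|_H^2\,.
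$$
Finally, $f'\le\frac13$ and $\alpha\le\frac12$ imply
$$
\nu\|\partial_xu\|_H^2\le A+\frac b3\|u\|_H^2\le\Big(1+\frac5{9\alpha}\Big)A
\le\frac5{3\alpha}A\,.
$$
Together, the last two estimates give
$\|u\|_V^2\le\frac5{3\alpha}\left(\frac1b+\frac1\nu\right)A$, that is,
$A\ge\frac32\kappa_\ast\|u\|_V^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HH} C.~H.~S. Hamster, H.~J. Hupkes, \emph{Stability of traveling waves on
exponentially long timescales in stochastic reaction-diffusion equations}, SIAM J. Appl.
Dyn. Syst. 19 (2020); arXiv:2003.02044.

\bibitem{KV} M.-J. Kang, A.~F. Vasseur, \emph{Contraction property for large perturbations
of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021), 585--638.

\bibitem{KMM} M. Kowalczyk, J. Mederski, I. Miranda, \emph{Global well-posedness and orbital
stability of the Gross--Pitaevskii branch in a coupled defocusing Schr\"odinger system},
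arXiv:2610.24261.

\bibitem{KS} J. Kr\"uger, W. Stannat, \emph{A multiscale-analysis of stochastic bistable
reaction-diffusion equations}, arXiv:1701.01688.

\bibitem{KwS} B. Kwon, W. Shim, \emph{$L^2$-contraction and asymptotic stability of
Cahn--Hilliard fronts}, arXiv:2606.15658.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{SPDE in Hilbert space with locally monotone
coefficients}, J. Funct. Anal. 259 (2010), 2902--2922.

\bibitem{M} J. MacLaurin, \emph{Metastability of waves and patterns subject to
spatially-extended noise}, arXiv:2006.12627.

\bibitem{PR} C. Pr\'ev\^ot, M. R\"ockner, \emph{A Concise Course on Stochastic Partial
Differential Equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{St} W. Stannat, \emph{Stability of travelling waves in stochastic Nagumo
equations}, arXiv:1301.6378, version dated December 12, 2013.

\bibitem{St2} W. Stannat, \emph{Stability of travelling waves in stochastic bistable
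reaction-diffusion equations}, arXiv:1404.3853.

\end{thebibliography}

\end{document}
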